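\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\ell k}

\begin{document}
\title[Independence of invariants from higher order covers]{Independence of the concordance invariants from higher order covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jabuka assigned to each prime power $q$ a homomorphism $\delta_q$ from the smooth concordance group to $\Z$, and showed that infinitely many of these are linearly independent. We prove that all of them are, and that they can be prescribed freely: every finitely supported sequence of multiples of $4$ equals $(\delta_q(K))_q$ for a knot $K$ with trivial Alexander polynomial, slice genus at most one and $\tau(K)=s(K)=0$. We deduce the exact image of every finite collection of the $\delta_q$, both on the whole concordance group and on topologically slice knots.
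\end{abstract}
\maketitle

\section{Introduction}
Three of the basic homomorphisms from the smooth knot concordance group $\mathcal C$ to the integers are the invariant $\tau$ of P. Ozsv\'ath and Z. Szab\'o \cite{OStau}, the invariant $s$ of J. Rasmussen \cite{Ras}, and the invariant $\delta$ of C. Manolescu and B. Owens \cite{MO}. Building on \cite{MO}, C. Livingston \cite{Liv} showed that the three are linearly independent on the subgroup $\mathcal C_\Delta\subset \mathcal C$ of knots with trivial Alexander polynomial. Such knots are topologically slice by the work of M. Freedman \cite{FQ}. Since then the knot Floer complex has produced infinite families of homomorphisms that are independent on topologically slice knots \cite{Hom1,OSS,DHST} and on $\mathcal C_\Delta$ \cite{KP}.

The invariant $\delta$ has a different origin: it is twice a Heegaard Floer correction term of the double branched cover. S. Jabuka \cite{Jab} placed it in an infinite family by passing to covers of higher order (see also \cite{GRS}). Let $Y_n(K)$ denote the $n$-fold cyclic cover of $S^3$ branched along $K$.

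\begin{definition}[Jabuka \cite{Jab}]
For a prime power $q>1$ set $\delta_q(K)=2\,d(Y_q(K),\s_0)$. Here $\s_0$ is the spin$^c$-structure which, away from the branching set, is pulled back from the complement of $K$.
\end{definition}

Each $\delta_q$ is a homomorphism $\mathcal C\to\Z$, and $\delta_2=\delta$. The main theorem of \cite{Jab} states that $\oplus_n\delta_{p^n}$ has infinite rank for every odd prime $p$, and that $\delta_2,\delta_4,\delta_8,\delta_{16}$ are independent. For odd $p$ its proof treats the exponents $n$ that are powers of $2$, with finitely many exceptions. Infinite rank for $p=2$ is left there as a likely statement. The proof uses torus knots, so it gives no information about topologically slice knots. We know of no later improvement of this theorem.

The purpose of this article is to find all the relations among the $\delta_q$. If $K$ has trivial Alexander polynomial, then every $Y_n(K)$ is an integral homology sphere, and its only correction term $d(Y_n(K))$ is an even integer. Our main result says that these integers are otherwise unconstrained.

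\begin{theorem}\label{main}
Let $(d_n)_{n\ge2}$ be a sequence of even integers, all but finitely many of them zero. Then there is a knot $K\subset S^3$ with trivial Alexander polynomial, smooth slice genus $g_4(K)\le1$ and $\tau(K)=s(K)=0$, such that
$$d(Y_n(K))=d_n\qquad\mbox{for all } n\ge2 .$$
In particular, for each prime power $q$ there is such a knot with $\delta_q(K)=4$ and $\delta_r(K)=0$ for every prime power $r\ne q$.
\end{theorem}

The bound on the slice genus is optimal, since all $\delta_q$ vanish on slice knots. That $\delta_2$ is unbounded on knots of genus one was shown in \cite{MO}.

\begin{corollary}\label{independence}
No nontrivial linear combination of the $\delta_q$ is bounded on the set of knots with trivial Alexander polynomial and slice genus at most one. The homomorphisms
$$\tau,\ s,\ \delta_2,\ \delta_3,\ \delta_4,\ \delta_5,\ \delta_7,\ \delta_8,\ \delta_9,\ \dots$$
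are linearly independent on $\mathcal C_\Delta$. In particular, $\oplus_n\delta_{2^n}$ has infinite rank.
\end{corollary}

Thus the $\delta_q$ remain independent modulo all homomorphisms bounded by a multiple of the slice genus, such as the values of the function $\Upsilon$ from \cite{OSS}.

On general knots the $\delta_q$ satisfy a congruence that is implicit in \cite{Jab}. Let $\sigma_\zeta(K)$ be the Tristram--Levine signature at $\zeta\in S^1$. Then
\begin{equation}\label{congruence}
\delta_q(K)\equiv-\frac12\sum_{\zeta^q=1}\sigma_\zeta(K)\pmod 4 .
\end{equation}
Theorem \ref{main} shows that this congruence accounts for every relation.

\begin{theorem}\label{image}
Let $Q$ be a finite set of prime powers and let $\delta_Q=\oplus_{q\in Q}\,\delta_q:\mathcal C\to\Z^Q$.
\begin{enumerate}
\item Given a knot $J$, a vector in $\Z^Q$ is the value of $\delta_Q$ on some knot topologically concordant to $J$ if and only if its entries satisfy the congruences \eqref{congruence} for $J$.
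\item The subgroup $\mathcal C_\Delta$, the subgroup of topologically slice knots and the subgroup of algebraically slice knots all have image $(4\Z)^Q$.
\item The image of $\mathcal C$ is the group $\Lambda_Q$ of vectors whose entries at odd $q$ are even and whose entries at even $q$ all have the same parity.
\end{enumerate}
\end{theorem}

The knots in theorem \ref{main} come from $+1$ surgery on a link in the complement of an unknot. The link has a component $a$ whose $n$ lifts can each lower the correction term of the $n$-fold cover by at most $2$. For a given $m$ we add components that exhaust this allowance when $n$ does not divide $m$ and have no effect when it does. One further component needs $m$ consecutive lifts of $a$ at once. It is then invisible for $n>m$, and it lowers the correction term by at most $2$ for $n=m$. Many copies of this arrangement let us adjust the correction terms one cover at a time.

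Several ingredients come from earlier work. The towers of section \ref{part1} are capped half-gropes, or tree claspers, as in \cite{CT,Hab}. We detect them using theorems of A. Levine \cite{Lev} and K. Sato \cite{Sato}. The twisting in lemma \ref{off} is the one that T. Lidman, A. N. Miller and J. Pinz\'on-Caicedo \cite[Section 2.2]{LMP} use to simplify links in branched covers. Their article also proves bounds on correction terms in the spirit of lemma \ref{genusone}.

\subsection{Examples}
\begin{example}
The image of $\delta_2\oplus\delta_4\oplus\delta_8\oplus\delta_{16}$ is the subgroup of index $8$ in $\Z^4$ formed by the vectors whose entries have equal parity. Every $\delta_{2^n}$ is onto $\Z$.
\end{example}
\begin{example}
For an odd prime $p$, the image of $\delta_p\oplus\delta_{p^2}\oplus\dots\oplus\delta_{p^n}$ is $(2\Z)^n$.
\end{example}
\begin{example}
There is a topologically slice knot of smooth slice genus one with $\delta_8=400$ and $\delta_9=-4$, on which $\tau$, $s$ and all other $\delta_q$ vanish.
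\end{example}
\begin{remark}
Theorem \ref{image} determines the closure of the image of $\mathcal C$ in the infinite product $\prod_q\Z$. The image itself is countable, so theorem \ref{main} cannot hold for all sequences of infinite support. We do not determine which of those occur.
\end{remark}

\subsection{Organization}
Section \ref{background} collects what we need about correction terms and branched covers. Section \ref{part1} introduces the pieces of our surgery links. Section \ref{part2} assembles them and estimates the resulting correction terms. Theorem \ref{main} and corollary \ref{independence} are proved in section \ref{linear}, and theorem \ref{image} in section \ref{imagesection}.

\section{Background material}\label{background}
Floer homology is taken with $\Z_2$ coefficients. We write $-K$ for the reverse mirror of $K$. The right-handed trefoil has $\tau=1$, $s=2$ and signature $-2$.

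To \emph{blow down} an unknot $\kappa$ always means to do $+1$ surgery on it. This gives $S^3$ again, puts a left-handed full twist in the strands encircled by $\kappa$, and changes linking numbers by the rule
\begin{equation}\label{blowdown}
\lk(\ell,\ell')\ \longmapsto\ \lk(\ell,\ell')-\lk(\ell,\kappa)\,\lk(\ell',\kappa).
\end{equation}
A component of a link is a \emph{split unknot} if it bounds a disk disjoint from the other components.

\subsection{Correction terms of surgeries}
\begin{theorem}[Ozsv\'ath--Szab\'o \cite{OSd}]\label{dprops}
The correction term of an integral homology sphere is an even integer. It is additive under connected sum and changes sign with the orientation. If $K$ is a knot in an integral homology sphere $Y$, then $d(Y_{+1}(K))\le d(Y)$.
\end{theorem}

\begin{lemma}\label{genusone}
If a knot $K$ in an integral homology sphere $Y$ bounds a surface of genus one, then $d(Y_{+1}(K))\ge d(Y)-2$.
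\end{lemma}
\begin{proof}
Let $C=CFK^\infty(Y,K)$ and $A_k^+=C/C\{i<0,\,j<k\}$. By the adjunction inequality \cite{OSknots}, the projection $A^+_k\to CF^+(Y)$ is a quasi-isomorphism for $k\ge1$, and so is the symmetric map for $k\le-1$. The integer surgery formula \cite{OSint} therefore gives a graded isomorphism $HF^+(Y_{+1}(K))\cong H_*(A_0^+)$. Hence $d(Y_{+1}(K))$ and $d(Y)$ are the lowest gradings in which $H_*(C)$ has nonzero image in $H_*(A_0^+)$ and $H_*(A_1^+)$ respectively.

Multiplication by $U$ is an automorphism of $C$ of degree $-2$, and it carries $C\{i<0,\,j<1\}$ into $C\{i<0,\,j<0\}$. So if $H_g(C)$ maps to zero in $H_*(A_1^+)$, then $H_{g-2}(C)$ maps to zero in $H_*(A_0^+)$. This applies to all $g<d(Y)$.
\end{proof}

Let $L\subset S^3$ be a link whose pairwise linking numbers vanish. The result $S^3_{+1}(L)$ of $+1$ surgery on all its components is an integral homology sphere, and we define the integer
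$$h(L)=-\tfrac12\,d(S^3_{+1}(L)).$$
Surgery on some components of $L$ does not alter the Seifert framings of the others. Theorem \ref{dprops} and lemma \ref{genusone} therefore give the following rules.

\begin{proposition}\label{hprops}
Let $L$ be a link with vanishing linking numbers.
\begin{enumerate}
\item If $L'$ is a sublink of $L$, then $h(L')\le h(L)$.
\item If a component $\ell$ bounds a genus one surface disjoint from $L-\ell$, then $h(L)\le h(L-\ell)+1$.
\item The function $h$ is additive under split union. It does not change when a split unknot is deleted.
\item Let $\kappa$ be an unknot having linking number zero with each component of $L$, and let $L'$ result from $L$ by blowing down $\kappa$. Then $h(L')=h(L\cup\kappa)\ge h(L)$.
\end{enumerate}
\end{proposition}

\subsection{Plumbings and twists}
The next statement is a special case of \cite[Theorem 1.1]{Lev}.
\begin{theorem}[Levine \cite{Lev}]\label{levine}
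Let $J_1$ and $J_2$ be knots with $\tau>0$. The boundary of the plumbing of two $0$-framed annuli with cores $J_1$ and $J_2$ has $\tau=1$.
\end{theorem}

\begin{proposition}\label{sums}
If $J_1,\dots,J_k$ are knots of genus one with $\tau=1$, then $h(J_1\#\dots\#J_k)=\lceil k/2\rceil$.
\end{proposition}
\begin{proof}
For a knot, $h$ is the invariant $V_0$ \cite{NW}. Sato \cite{Sato} proved that a genus one knot is $\nu^+$-equivalent to the unknot or to one of the two trefoils. This equivalence preserves $\tau$ and $V_0$ and is compatible with connected sums, see \cite{Hom2}. We may thus assume that each $J_i$ is the right-handed trefoil. The sum is then alternating with signature $-2k$, and an alternating knot of signature $\sigma\le0$ has $h=\lceil-\sigma/4\rceil$ by \cite[Corollary 1.5]{OSalt}.
\end{proof}

\begin{theorem}[\cite{OStau,Ras,MMSW}]\label{twists}
Let $K'$ result from a knot $K$ by blowing down an unknot $\kappa$ with $\lk(K,\kappa)=0$. Then $\tau(K')\ge\tau(K)$ and $s(K')\ge s(K)$. If $\kappa$ bounds a disk meeting $K$ in two points, then the blow-down changes a negative crossing into a positive one, and $\tau(K')\le\tau(K)+1$, $s(K')\le s(K)+2$.
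\end{theorem}
The first two inequalities follow from \cite[Theorem 1.1]{OStau} and \cite[Theorem 1.11]{MMSW}. The last two are the usual crossing change bounds.

\subsection{Surgery descriptions of branched covers}
We use cylindrical coordinates $(r,\theta,z)$ on $S^3=\R^3\cup\{\infty\}$, with $\theta\in\R/\Z$. Let $O$ be the unknot formed by the axis and $\infty$. The $n$-fold cover branched along $O$ is again $S^3$, now with $\theta\in\R/n\Z$. We write $L_n$ for the preimage of a link $L$ in this cover.

Call a link $L\subset S^3-O$ \emph{admissible} if it is an unlink in $S^3$ and its components bound disjoint Seifert surfaces in $S^3-O$ on which every loop has linking number zero with $O$. Blowing down an admissible link $L$ turns $O$ into a knot $K(L)\subset S^3$.

\begin{lemma}\label{covers}
If $L$ is admissible, then $K(L)$ has trivial Alexander polynomial, $L_n$ is a boundary link, and $d(Y_n(K(L)))=-2\,h(L_n)$ for all $n$.
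\end{lemma}
\begin{proof}
The Seifert surfaces lift to disjoint Seifert surfaces in every cyclic cover. So $L_n$ is a boundary link, and the framing $+1$ lifts to the framing $+1$. The standard description of cyclic covers by surgery \cite{Rol} gives $Y_n(K(L))=S^3_{+1}(L_n)$. Likewise, the infinite cyclic cover of the complement of $K(L)$ is obtained from $\R^3$ by $+1$ surgery on a locally finite boundary link. Its first homology vanishes, so the Alexander polynomial is trivial.
\end{proof}

\section{Constructions part 1 - Towers and switches}\label{part1}
Our links have two kinds of components, called Whitehead curves and switches. The switches are built by repeating one operation on surfaces.

Let $S$ and $S'$ be disjoint oriented surfaces with boundary components $x$ and $x'$. Choose an arc from $x'$ to $x$ that otherwise misses both surfaces. Push a thin finger out of $S'$ along the arc until it touches $x$ in one point, the \emph{junction}. We keep the names $S'$ and $x'$ after this isotopy. In suitable coordinates near the junction,
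$$S=\{u_2=0,\ u_3\le0\}\qquad\mbox{and}\qquad S'=\{u_1=0,\ u_3\ge0\}.$$
Take narrow annuli with cores $x$ and $x'$, perpendicular to $S$ and $S'$ respectively, that lie in the plane $u_3=0$ near the junction. Their union is a punctured torus, which we denote by $S*S'$. It meets $S$ in $x$ and $S'$ in $x'$. If $S$ or $S'$ is a disk, then that disk compresses $S*S'$ to a disk with the same boundary.

\subsection{Towers}
Choose a small ball $B_\omega\subset S^3-O$ and an unknotted solid torus $N_\omega$ in its interior. A \emph{Whitehead curve} $\omega\subset N_\omega$ is an untwisted Whitehead double of the core of $N_\omega$. It is an unknot, and it bounds a genus one surface in $N_\omega$. A \emph{cap} for $\omega$ is a disk in $B_\omega$ that meets $N_\omega$ in one meridian disk and has its boundary outside $N_\omega$.

The boundary of a cap forms a Whitehead link with $\omega$. We choose the clasp of $\omega$ so that blowing down $\omega$ turns this boundary into the right-handed trefoil. Different Whitehead curves always have disjoint balls.

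\begin{definition}
Let $\omega_0,\dots,\omega_k$ be Whitehead curves, with $k\ge1$ and repetitions allowed. Choose disjoint caps $D_0,\dots,D_k$ for them. A tower on $(\omega_0,\dots,\omega_k)$ consists of the caps and the surfaces
$$F_0=D_0,\qquad F_j=F_{j-1}*D_j\quad(1\le j\le k).$$
Each cap, including $D_0$, is extended by a finger that leaves its own ball once and enters no other ball. The junctions lie outside the balls. The fingers avoid $O$ and the solid tori $N_\omega$, and the surfaces have no intersections except those prescribed by the operation $*$. We call $F_k$ the top of the tower.
\end{definition}

The surfaces $F_j$ with $j\ge1$ miss all the solid tori $N_\omega$. Every loop on $F_j$ has linking number zero with $O$, because $H_1(F_j)$ is generated by $\partial F_{j-1}$ and $\partial D_j$, which bound in $S^3-O$. A tower therefore lifts to every cyclic cover, and each lift is a tower on lifts of the $\omega_j$.

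\begin{lemma}\label{towers}
Let $F_k$ be the top of a tower on $(\omega_0,\dots,\omega_k)$.
\begin{enumerate}
\item If the $\omega_j$ are distinct, then blowing them all down turns $\partial F_k$ into a genus one knot with $\tau=1$.
\item For each $j$, the curve $\partial F_k$ bounds a disk that agrees with $F_k$ near its boundary, lies in a small neighborhood of the tower, and misses every Whitehead curve other than $\omega_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We show by induction that $\partial F_j$ becomes a knot with $\tau=1$. For $j=0$ it becomes the right-handed trefoil. Let $j\ge1$, and consider the union of $B_{\omega_j}$ with a thin neighborhood of the finger of $D_j$. This is a ball that contains the annulus along $\partial D_j$. It meets the annulus along $\partial F_{j-1}$ only in the square where the two annuli overlap. After the blow-downs it is still a ball, and $\partial D_j$ has become a right-handed trefoil inside it.

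Both annuli are $0$-framed, since their framings are those of the Seifert surfaces $D_j$ and $F_{j-1}$. They remain so after the blow-downs, since their cores have linking number zero with all Whitehead curves. Thus $F_j$ becomes the plumbing of $0$-framed annuli along two knots with $\tau=1$, and theorem \ref{levine} applies.

2. If $j\ge1$, compress $F_j$ along $D_j$ to get a disk bounded by $\partial F_j$. If $j=0$, then $F_0$ is already such a disk. Use it to compress $F_{j+1}$, use the resulting disk to compress $F_{j+2}$, and continue up to $F_k$. The last disk lies near $D_j\cup F_j\cup\dots\cup F_k$, a set which meets no Whitehead curve except $\omega_j$.
\end{proof}

\subsection{Switches}
An \emph{arm} is a surface $S$ obtained by joining the tops of one or more disjoint towers to a small disk, using one band for each tower. The bands avoid $O$, the balls $B_\omega$ and the other parts of the towers.

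A \emph{slab} is a ball of the form $Z=\{r\le2,\ |z-z_0|\le1/3\}$. Given an integer $w\ge1$, let $\beta\subset Z$ be the closure, with axis $O$, of the $w$-strand braid $\sigma_1^{-1}\cdots\sigma_{w-1}^{-1}$. We place $\beta$ near the cylinder $r=1$, so that radial projection to the cylinder is the usual diagram, with all crossings negative. The curve $\beta$ is an unknot that winds $w$ times around $O$. Let $V$ be a thin tubular neighborhood of $\beta$, and let $R\subset V$ be an annulus joining $\beta$ to a Seifert longitude $\lambda\subset\partial V$.

\begin{definition}
Let $S$ be an arm whose towers and bands lie outside $Z$. Form $G=R*S$, using the boundary component $\beta$ of $R$. The finger of $S$ is to enter $Z$ once and run radially to a point of $\beta$ that has $\theta=0$ and does not lie over a crossing. The curve $\gamma=\partial G$ is a switch of order $w$ with arm $S$.
\end{definition}

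We may assume that $G\cap Z\subset V\cup\Theta$, where $\Theta$ is a thin radial tube running from a disk in $\partial V-\lambda$ out to $r=2$.

Put $x=\partial S$. Cutting $G$ open along $x$ gives a pair of pants $P$ with boundary $\gamma\cup x^+\cup x^-$, where $x^\pm$ bound parallel copies $S^\pm$ of $S$. The union $P\cup S^+\cup S^-$ is a Seifert surface for $\gamma$ in $S^3-O$. Its first homology is carried by $S^\pm$, so every loop on it has linking number zero with $O$.

In the $n$-fold cover, let $S_i$ be the lift of $S$ whose finger ends at $\theta=i\in\Z/n\Z$, and let $x_i=\partial S_i$. Since $\beta$ winds $w$ times around $O$, the lifts of $P$ and $\gamma$ can be labeled so that
\begin{equation}\label{pants}
\partial P_i=\gamma_i\cup x_i^+\cup x_{i+w}^- .
\end{equation}

A \emph{system} is a finite collection of Whitehead curves and switches, with the towers built on the Whitehead curves of the collection. We require that the slabs be disjoint from each other and from the balls $B_\omega$, that nothing enter a slab except its own switch and finger, and that the surfaces used for different switches be disjoint. The curves of a system then bound disjoint Seifert surfaces which lift to all cyclic covers.

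In the next two lemmas, $L$ is any sublink of the preimage of a system in the $n$-fold cover, and $\gamma$ is a switch of order $w$ in the system. A lifted tower is \emph{dead} if at least one of the lifted Whitehead curves on which it is built is absent from $L$. A lifted arm is \emph{dead} if all its towers are.

\begin{lemma}\label{dead}
\begin{enumerate}
\item If a tower of $S_i$ is dead, then an isotopy of $L$, supported near this tower and its band, removes the tower and the band from $S_i$. The isotopy moves only lifts of $\gamma$.
\item Suppose that $\gamma_i\subset L$ and that $S_{i+w}$ is dead. Then $\gamma_i$ is isotopic to $x_i^+$ in the complement of the other components of $L$, and such isotopies for several values of $i$ can be performed simultaneously. If $S_i$ is dead as well, then $\gamma_i$ is a split unknot.
\end{enumerate}
\end{lemma}
\begin{proof}
By lemma \ref{towers}(2), the top of a dead tower can be replaced by a disk disjoint from $L$. Retract this disk along its band, carrying along the narrow annulus around $x_i$. This proves the first claim.

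If $S_{i+w}$ is dead, the same replacement turns $S^-_{i+w}$ into a disk. By \eqref{pants}, the union of this disk with $P_i$ is an annulus from $\gamma_i$ to $x_i^+$ that misses the rest of $L$. The annuli for different $i$ are disjoint. If $S_i$ is dead too, then $S_i^+$ also turns into a disk, which closes up the annulus.
\end{proof}

The next lemma explains the name: a switch is turned off in the covers whose order divides its own.

\begin{lemma}\label{off}
Suppose that $n$ divides $w$, and let $L'$ be obtained from $L$ by deleting all lifts of $\gamma$. Then $h(L)=h(L')$. If $n=1$ and $\gamma\subset L$, then $\gamma$ is a split unknot in $L$. If $n=w=1$, its spanning disk can be chosen to meet $O$ in two points of opposite signs.
\end{lemma}
\begin{proof}
Since $n$ divides $w$, each of $\beta,\lambda,V,R,\Theta,G$ has $n$ lifts. We index them so that $\gamma_i=\partial G_i$, and we orient all $\beta_i$ and $\lambda_i$ by increasing $\theta$. The $\beta_i$ form the torus link $T_{(w,-n)}$. Each of them is an unknot $T_{(w/n,-1)}$, and all crossings of their diagram are negative. Moreover
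\begin{equation}\label{rowsum}
\sum_j\lk(\lambda_i,\beta_j)=\lk(\lambda,\beta)=0\qquad\mbox{for every } i.
\end{equation}

Order the $\beta_i$ in any way. We change crossings between distinct components so that the later component is always the outer strand. Each change turns a negative crossing of some $\beta_i$ and $\beta_j$ into a positive one. It is achieved by blowing down a small crossing circle $\kappa$ around $V_i$ and $V_j$ with $\lk(\kappa,\beta_i)=1$ and $\lk(\kappa,\beta_j)=-1$. All the lifted objects are carried along, and the tubes $\Theta_i$ and the link $L'$ are not disturbed. The circle $\kappa$ misses the surfaces $G_i$, so it has linking number zero with every component of $L$. By proposition \ref{hprops}(4), the resulting link $L''$ satisfies $h(L)\le h(L'')$. Since $\sum_j\lk(\kappa,\beta_j)=0$, the rule \eqref{blowdown} shows that the sums in \eqref{rowsum} remain zero.

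An isotopy along radial segments now moves the $V_i$ into disjoint concentric shells, and it keeps the tubes $\Theta_i$ radial. Each $\beta_i$ is still an unknot, and the mutual linking numbers of the $\beta_i$ vanish. Hence \eqref{rowsum} says that $\lambda_i$ is the Seifert longitude of $\beta_i$.

Let $V_i$ be the innermost solid torus. Choose $\rho$ so that the part $Z'$ of the lifted slab with $r\le\rho$ contains $V_i$ and misses the other solid tori and their tubes. In the ball $Z'$, the curve $\lambda_i$ bounds a disk $E$ in the exterior of $V_i$. We may assume that $E$ meets $\Theta_i$ in finitely many cross-sections. Remove the cross-section nearest to $\partial Z'$ by tubing $E$ along $\Theta_i$ into a parallel copy of the sphere $\partial Z'$. Repeating this makes $E$ disjoint from $\Theta_i$.

Now $R_i\cup E$ is a compressing disk for $G_i$ that misses $L''$. So $\gamma_i$, if present, is a split unknot and can be deleted. We then discard $V_i$ and $\Theta_i$ and pass to the next shell. In the end only $L'$ is left, and therefore
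$$h(L')\le h(L)\le h(L'')=h(L').$$

When $n=1$ no crossing is changed, so the argument shows that $\gamma$ is a split unknot in $L$ itself. When also $w=1$, the curve $\beta$ is a round circle, and we may take $R\cup E$ to be a disk meeting $O$ once. The compression uses two oppositely oriented copies of this disk.
\end{proof}

\begin{corollary}\label{admissible}
Every sublink of a system is admissible.
\end{corollary}
\begin{proof}
The required Seifert surfaces were found above. The switches are split unknots by lemma \ref{off}, and the Whitehead curves are unknots in disjoint balls.
\end{proof}

\section{Constructions part 2 - A family of knots}\label{part2}
\subsection{The links}
Fix integers $M\ge2$ and $N\ge1$. Let $I$ be a finite set, whose elements we call \emph{cells}. Each cell $t$ has an \emph{order} $m_t\in\{2,\dots,M\}$, and there are $N$ cells of each order. Choose pairwise disjoint solid tori
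$$X^t=\{3\le r\le4,\ |z-z_t|\le1/3\},\qquad t\in I,$$
and let $W^t$ be the ball $X^t\cap\{|\theta|\le1/4\}$. In a cyclic cover, a subscript $i$ on an object in $W^t$ refers to its lift near $\theta=i$.

Inside $W^t$ place five Whitehead curves $a^t,b^{t,1},b^{t,2},b^{t,3},c^t$. On them build four disjoint towers.
\begin{itemize}
\item For $\alpha=1,2,3$, a \emph{short tower} on $(b^{t,\alpha},a^t)$, contained in $W^t$.
\item A \emph{long tower} on $(c^t,a^t,\dots,a^t)$, with $m_t$ copies of $a^t$, contained in $X^t$. Its junctions lie close together in $W^t$. The fingers of its $m_t$ caps for $a^t$ go around $O$ respectively $0,1,\dots,m_t-1$ times. They do so in such a way that, in the infinite cyclic cover, the lift with junctions in $W^t_i$ is a tower on
\begin{equation}\label{long}
(c^t_i,\ a^t_i,\ a^t_{i+1},\ \dots,\ a^t_{i+m_t-1})
\end{equation}
and lies in the region $i-\frac14\le\theta\le i+m_t-\frac34$.
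\end{itemize}
Complete these curves to a system by adding the following switches.
\begin{itemize}
\item For each $t$ and $\alpha$, a switch $\gamma^{t,\alpha}$ of order $m_t$. Its arm has a single tower, the short tower on $(b^{t,\alpha},a^t)$.
\item One switch $\gamma^*$ of order $1$. Its arm contains the long towers of all the cells.
\end{itemize}
The disks, bands and fingers that connect towers to switches are kept in the wedge $|\theta|\le1/4$. The band of a tower in $X^t$ enters $X^t$ once and is attached near the junctions. Apart from this, the connecting pieces avoid all the $X^t$. Thus the $i$-th lift of an arm contains those lifts of its towers whose junctions lie near $\theta=i$.

For $T\subset I$, let $L(T)$ be the link obtained from this system by deleting the curves $c^t$ with $t\notin T$. It is admissible by corollary \ref{admissible}. Set
$$K(T)=K(L(T)),\qquad e_n(T)=h(L(T)_n)-h(L(\emptyset)_n).$$
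For $I'\subset I$, let $L(I',T)$ be obtained from $L(T)$ by deleting the Whitehead curves and the switches $\gamma^{t,\alpha}$ of all cells $t\notin I'$. The switch $\gamma^*$ is always kept. We abbreviate $h(L(I',T)_n)$ to $h_n(I',T)$.

\subsection{The correction terms of the covers}
\begin{lemma}\label{saturation}
If $t\in I'$ and $n$ does not divide $m_t$, then
$$h_n(I',T)=n+h_n(I'-\{t\},T).$$
\end{lemma}
\begin{proof}
For the upper bound, delete the $n$ lifts of $a^t$ from $L(I',T)_n$. By proposition \ref{hprops}(2), this lowers $h$ by at most $n$. All lifts of the four towers in $X^t$ are now dead. By lemma \ref{dead}(2), the lifts of the $\gamma^{t,\alpha}$ are split unknots, and we delete them. By lemma \ref{dead}(1), the lifts of $\gamma^*$ can be moved off the preimage of $X^t$. The remaining lifted Whitehead curves of the cell $t$ are then split unknots too. Deleting them leaves $L(I'-\{t\},T)_n$, up to isotopy. This proves the inequality $\le$.

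For the lower bound we pass to a sublink, as proposition \ref{hprops}(1) permits. The permutation $i\mapsto i+m_t$ of $\Z/n\Z$ has no fixed point. Its cycles can be colored with three colors, so there is a function $\alpha:\Z/n\Z\to\{1,2,3\}$ with $\alpha(i)\ne\alpha(i+m_t)$ for all $i$. Of the components belonging to the cell $t$, keep only
$$a_i^t,\qquad b_i^{t,\alpha(i)},\qquad\gamma_i^{t,\alpha(i)}\qquad\quad(i\in\Z/n\Z).$$
The lifts of $c^t$ are absent, so the lifts of $\gamma^*$ can again be moved off the preimage of $X^t$.

The curve $b^{t,\alpha(i)}_{i+m_t}$ is absent, so the $(i+m_t)$-th lift of the arm of $\gamma^{t,\alpha(i)}$ is dead. By lemma \ref{dead}(2), we may replace each $\gamma_i^{t,\alpha(i)}$ by the boundary of the $i$-th lift of its arm. Retracting the finger and the band turns this curve into the boundary $y_i$ of the top of a tower on $(b_i^{t,\alpha(i)},a_i^t)$.

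The three curves $y_i$, $b_i^{t,\alpha(i)}$, $a_i^t$ lie in the ball $W_i^t$, and no other component meets this ball. They form a link with $h=1$, by lemma \ref{towers}(1) and propositions \ref{hprops}(4) and \ref{sums}. Our sublink is the split union of these $n$ links and $L(I'-\{t\},T)_n$. This proves the inequality $\ge$.
\end{proof}

\begin{proposition}\label{estimates}
Let $n\ge2$, $T\subset I$ and $t\in I$.
\begin{enumerate}
\item The difference $e_n(T\cup\{t\})-e_n(T)$ is $0$ or $1$, and it is $0$ if $n>m_t$. In particular $0\le e_n(T)\le|T|$, and $e_n(T)=0$ for $n>M$.
\item If $T$ contains $k$ cells of order $n$, then $e_n(T)\ge k/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I_n$ be the set of cells whose order is divisible by $n$. Applying lemma \ref{saturation} to each of the other cells gives
$$h(L(T)_n)=n\,|I-I_n|+h_n(I_n,T).$$
In $L(I_n,\emptyset)_n$ all lifts of the long towers are dead, so the lifts of $\gamma^*$ are split unknots. By lemma \ref{off}, the lifts of the other switches can be deleted without changing $h$. What remains is an unlink. Hence $h_n(I_n,\emptyset)=0$ and
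\begin{equation}\label{reduced}
e_n(T)=h_n(I_n,T).
\end{equation}

1. The difference is nonnegative by proposition \ref{hprops}(1). By \eqref{reduced} it is zero if $t\notin I_n$, and so in particular if $n>m_t$. Suppose that $t\in I_n$. Then $m_t\ge n$, and \eqref{long} shows that every lift of the long tower of $t$ has a cap for $a_0^t$. Once $a_0^t$ is deleted, all these lifts are dead. Lemma \ref{dead}(1) then shows that the lifts of $c^t$ are split unknots. Using parts (2), (3) and (1) of proposition \ref{hprops}, in this order, we obtain
\begin{align*}
h_n(I_n,T\cup\{t\})&\le1+h\big(L(I_n,T\cup\{t\})_n-a_0^t\big)\\
&=1+h\big(L(I_n,T)_n-a_0^t\big)\le1+h_n(I_n,T).
\end{align*}

2. Let $T'\subset T$ consist of the $k$ cells of order $n$. Consider the sublink $L'$ of $L(I_n,T)_n$ formed by
$$\gamma_0^*\qquad\mbox{and}\qquad c_0^t,\ a_0^t,\ \dots,\ a_{n-1}^t\quad(t\in T').$$
Let $S$ be the arm of $\gamma^*$. The towers of $S_0$ that belong to cells outside $T'$ are dead, and we remove them by lemma \ref{dead}(1). Since $n\ge2$, every $c_1^t$ is absent from $L'$, so $S_1$ is dead. By lemma \ref{dead}(2) we may replace $\gamma_0^*$ by $\partial S_0$.

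For $t\in T'$, the part of the preimage of $X^t$ with $-\frac14\le\theta\le n-\frac34$ is a ball. It contains one tower of $S_0$, together with the distinct curves $c_0^t,a_0^t,\dots,a_{n-1}^t$ on which that tower is built. These $k$ balls are disjoint, and the rest of $S_0$ enters each of them in a single band. By lemma \ref{towers}(1), blowing down the Whitehead curves of $L'$ turns $\partial S_0$ into a connected sum of $k$ genus one knots with $\tau=1$. Proposition \ref{sums} gives $h(L')=\lceil k/2\rceil$, and $e_n(T)\ge h(L')$ by \eqref{reduced}.
\end{proof}

\subsection{Crossing changes}
\begin{proposition}\label{crossing}
There is a knot $K_0$, independent of $T$, from which every $K(T)$ is obtained by changing one negative crossing into a positive one. If $T\subset T'$, then $\tau(K(T))\le\tau(K(T'))$ and $s(K(T))\le s(K(T'))$.
\end{proposition}
\begin{proof}
Let $K_0=K(L(T)-\gamma^*)$. With $\gamma^*$ deleted, the ball of each $c^t$ misses $O$ and all other components, so $K_0$ does not depend on $T$. By lemma \ref{off}, the curve $\gamma^*$ bounds a disk that misses the rest of $L(T)$ and meets $O$ in two points of opposite signs. This disk survives when the other components are blown down. The first claim now follows from theorem \ref{twists}.

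Let $t\notin T$. Since $L(T\cup\{t\})$ is an unlink, $c^t$ is still an unknot after $L(T)$ has been blown down. It has linking number zero with $K(T)$, and blowing it down gives $K(T\cup\{t\})$. The second claim also follows from theorem \ref{twists}.
\end{proof}

\section{Linear independence}\label{linear}
Let $(d_n)$ be a sequence as in theorem \ref{main}. The zero sequence is realized by the unknot, so assume that it is nonzero. Put $u_n=d_n/2$, choose $M$ with $u_n=0$ for $n>M$, and let $u=\max_n|u_n|$. Define $\phi(l)=3l+2u$, and let $\Phi$ be the $(M-1)$-fold iterate of $\phi$. The function $\Phi$ does not depend on the number $N$ from section \ref{part2}.

\begin{lemma}\label{adjust}
Suppose that $T\subset I$ has at most $k$ elements and that $N\ge\Phi(k)$. Then there are sets $T^+,T^-\subset I$, each containing $T$ and having at most $\Phi(k)$ elements, such that
\begin{equation}\label{target}
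e_n(T^+)-e_n(T^-)=u_n\qquad\mbox{for all } n\ge2.
\end{equation}
\end{lemma}
\begin{proof}
Start with $T^+=T^-=T$, so that \eqref{target} holds for $n>M$. We arrange \eqref{target} for $n=M,M-1,\dots,2$ in turn, at each stage adding only cells of order $n$. By proposition \ref{estimates}(1), this does not disturb the equations for larger $n$.

Suppose that both sets have at most $l$ elements when we reach $n$, and that $e_n(T^+)-e_n(T^-)<u_n$. Add cells of order $n$ to $T^+$ one at a time. Each addition raises the difference by $0$ or $1$. Once $T^+$ contains $2(l+u)$ cells of order $n$, proposition \ref{estimates} gives
$$e_n(T^+)-e_n(T^-)\ge(l+u)-l\ge u_n .$$
So equality is reached after at most $2(l+u)$ additions. If the difference starts out larger than $u_n$, we add cells to $T^-$ instead.

In either case both sets end up with at most $\phi(l)$ elements. Through the $M-1$ stages these bounds never exceed $\Phi(k)\le N$, so enough cells are always available.
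\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Set $k_0=0$ and $k_{i+1}=2\Phi(k_i)$, and carry out the construction of section \ref{part2} with $N=k_3$. Let $T_0=\emptyset$. For $i=0,1,2$, apply lemma \ref{adjust} to $T_i$ to obtain $T_i^+$ and $T_i^-$, and put $T_{i+1}=T_i^+\cup T_i^-$. This is possible because $|T_i|\le k_i$ at each step.

By proposition \ref{crossing} and theorem \ref{twists}, the integers $\tau(K(T))$ and $s(K(T))/2$ are nondecreasing in $T$, and each takes at most two values. Along the chain $T_0\subset T_1\subset T_2\subset T_3$ they therefore change at no more than two of the three steps. Choose a step $T_i\subset T_{i+1}$ at which neither changes. The sets $T_i^\pm$ lie between $T_i$ and $T_{i+1}$, so the knot
$$K=K(T_i^-)\,\#\,{-K(T_i^+)}$$
has $\tau(K)=s(K)=0$. By lemma \ref{covers}, its Alexander polynomial is trivial, and for all $n\ge2$
$$d(Y_n(K))=-2h(L(T_i^-)_n)+2h(L(T_i^+)_n)=2\big(e_n(T_i^+)-e_n(T_i^-)\big)=d_n .$$

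Finally, proposition \ref{crossing} shows that changing one positive and one negative crossing turns $K$ into the slice knot $K_0\#{-K_0}$. Hence $K$ bounds an immersed disk in the $4$-ball with two double points of opposite signs. Tubing them together gives an embedded orientable surface of genus one.
\end{proof}

\begin{proof}[Proof of corollary \ref{independence}]
Consider a finite sum $\sum_rc_r\delta_r$ with $c_q\ne0$. For each $k$, theorem \ref{main} gives a knot with trivial Alexander polynomial and $g_4\le1$ on which the sum equals $4kc_q$. This proves the first claim. Since $\tau$ and $s$ are bounded on these knots, a linear relation on $\mathcal C_\Delta$ among $\tau$, $s$ and the $\delta_q$ cannot involve any $\delta_q$. It is then trivial, because $\tau$ and $s$ are independent on $\mathcal C_\Delta$ \cite{Liv}.
\end{proof}

\section{The image}\label{imagesection}
The congruence \eqref{congruence} comes from the argument used in \cite[Section 4]{Jab} to show that $\delta_q$ is an integer. We include the proof because only the reduction modulo $2$ is recorded there.

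\begin{proposition}\label{modfour}
The congruence \eqref{congruence} holds for every knot $K$ and every prime power $q$.
\end{proposition}
\begin{proof}
Let $Y=Y_q(K)$, and let $X$ be the $q$-fold cover of the $4$-ball branched along a pushed-in Seifert surface of $K$. The manifold $X$ has a unique spin-structure, and its signature is $\sigma(X)=\sum_{\zeta^q=1}\sigma_\zeta(K)$, see \cite{Kau} and \cite[Proposition 4.1]{Jab}.

Let $f$ generate the deck group. The endomorphism $f_*-1$ of the finite group $H_1(Y;\Z)$ is onto, because the same is true on the Alexander module. It is therefore injective, and so $Y$ has at most one $f$-invariant spin$^c$-structure. Both $\s_0$ and the restriction of the spin-structure of $X$ are invariant, so they agree as spin$^c$-structures. Now \cite[Theorem 1.2]{OSd} gives $d(Y,\s_0)\equiv-\sigma(X)/4\pmod2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{image}]
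Signatures at roots of unity of prime power order depend only on the algebraic concordance class. So the condition in part 1 is necessary, and $\delta_Q$ maps algebraically slice knots into $(4\Z)^Q$. Conversely, theorem \ref{main} shows that every vector in $(4\Z)^Q$ is the value of $\delta_Q$ on a knot with trivial Alexander polynomial. Connected sum with such a knot preserves the topological concordance class. This proves parts 1 and 2.

For part 3, recall that the Alexander polynomial does not vanish at a root of unity $\zeta$ of prime power order, so that $\sigma_\zeta(K)$ is even. Using $\sigma_1=0$ and $\sigma_{\bar\zeta}=\sigma_\zeta$, we rewrite \eqref{congruence} as
\begin{equation}\label{halved}
\delta_q(K)\equiv-\sum_{0<j<q/2}\sigma_{e^{2\pi ij/q}}(K)\ -\ \varepsilon_q\,\frac{\sigma_{-1}(K)}2\pmod4,
\end{equation}
where $\varepsilon_q=1$ for even $q$ and $\varepsilon_q=0$ for odd $q$. This shows that $\delta_Q(\mathcal C)\subset\Lambda_Q$.

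By part 2, it remains to show that the image generates $\Lambda_Q$ modulo $(4\Z)^Q$. The coordinate projections between the groups $\Lambda_Q$ are onto, so we may assume that $Q$ consists of all prime powers up to some bound.

Let $\Delta_K$ be the symmetrized Alexander polynomial with $\Delta_K(1)=1$. If $A$ is a Seifert matrix of size $2g$ and $\xi=2-\zeta-\bar\zeta$, then
$$\det\big((1-\zeta)A+(1-\bar\zeta)A^T\big)=(-\xi)^g\,\Delta_K(\zeta).$$
The matrix on the left has $g-\sigma_\zeta(K)/2$ negative eigenvalues. Hence $\sigma_\zeta(K)/2$ is odd exactly when $\Delta_K(\zeta)<0$.

Fix $q\in Q$ with $q>2$. Choose an integer polynomial $p$ so that $1+\xi\,p(\xi)$ is negative for $\zeta=e^{\pm2\pi i/q}$ and positive for all other roots of unity whose order lies in $Q$. To find one, interpolate the required signs by a rational polynomial and multiply by a suitable large integer. By Seifert's realization theorem (see \cite{Rol}), there is a knot $J_q$ with $\Delta_{J_q}(\zeta)=1+\xi\,p(\xi)$. Its signature $\sigma_{-1}$ is divisible by $4$. By adding an even number of trefoils of one handedness, we arrange that $\sigma_{-1}(J_q)=0$ without changing any $\sigma_\zeta(J_q)$ modulo $4$. Then \eqref{halved} gives, for $r\in Q$,
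\begin{equation}\label{triangular}
\delta_r(J_q)\equiv\left\{\begin{array}{cl}2\pmod4&\quad;\quad q\mbox{ divides }r,\\[1mm]0\pmod4&\quad;\quad\mbox{otherwise.}\end{array}\right.
\end{equation}

Now take any vector in $\Lambda_Q$. The trefoil has odd $\delta_2$, so by subtracting a multiple of its image we can make the entry at $q=2$ divisible by $4$. All entries are then even. By \eqref{triangular}, subtracting the images of suitable knots $J_q$, in increasing order of $q$, makes all entries divisible by $4$.
\end{proof}

\end{document}
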